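# d-Density Order with Nearest-Neighbor Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that the half-filled SU(N) Hubbard–Heisenberg model on the square lattice has d-density long-range order for $0<J\le\pi^2t/6$ and all sufficiently large finite $N$. The order is present in the ground state and at low temperature. It survives density interactions with $U\ge4|V|$, weak second-neighbor hopping, and light doping. In this regime dopants do not nucleate domain walls.

## 1. Introduction

In d-density order, currents circulate in opposite senses around adjacent plaquettes while the charge stays uniform. Wilczek [1], reporting on work with Nayak [2], argued from a trial wave function that a Hubbard model with nearest-neighbor repulsion could order in this way. He also suggested that dopants would bind to domain walls. The same pattern is the staggered flux phase of Affleck and Marston [3], and it was later proposed for the pseudogap of the cuprates [4].

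Whether a simple two-dimensional Hamiltonian really has this ground state has been harder to decide. The order has been found on ladders and bilayers [5], but not in cluster calculations for the Hubbard model [6]. The best single-layer evidence I know is Assaad's Monte Carlo study of the SU(N) Hubbard–Heisenberg model [7], which finds the order at $N=4$ and $6$, and antiferromagnetism at $N=2$. I know of no proof. Even at $N=\infty$, the analyses assume a small unit cell [3,7] or test stability against small fluctuations [8].

The usual rigorous methods do not apply. Lieb's reflection positivity [9] requires flux $\pi$, and a recent large-$N$ proof for Gross–Neveu models [10] also rests on reflection positivity. The quantum Peierls argument of Yin and Lucas [11] tolerates gapless states, but it perturbs a commuting Hamiltonian.

Here I give a proof for the model of [3,7], enlarged to include the repulsion $V$ of [1]. I first solve the $N=\infty$ problem without an ansatz. I then show that at finite $N$, any appreciable chance of finding a domain wall would let one lower the free energy by tracing the wall and erasing it.

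## 2. Ground State; Symmetry Properties

I begin with the order itself. Put fermions $c_{xf}$, $f=1,\dots,N$, on a periodic $L\times L$ square lattice with $L$ even, and define
$$
\chi_{xy}=\frac1N\sum_f c^\dagger_{yf}c_{xf},\qquad q_x=\chi_{xx}-\tfrac12 .
$$
Orient horizontal bonds from even sites to odd, and vertical bonds from odd sites to even. The arrows then circulate around each plaquette. On an oriented bond $b=(x,y)$ write $\chi_{xy}=X_b+iY_b$, with $X_b,Y_b$ Hermitian and of norm $\frac12$. Up to a factor, $Y_b$ is the current along the arrow.

In a d-density state $\langle Y_b\rangle$ has the same nonzero value on every bond. This value is reversed by

- translation by one site,
- time reversal,
- rotation by $\pi/2$ about a site.

In a finite symmetric system, the signature of the order is that $\langle Y_bY_{b'}\rangle$ stays positive at all separations.

The Hamiltonian is $NH$, where
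$$
H=-\sum_b\big[2tX_b+J(X_b^2+Y_b^2)\big]+U\sum_xq_x^2+2V\sum_{\langle xy\rangle}q_xq_y-\mu\sum_xq_x-t'\sum_{\langle\langle xy\rangle\rangle}(\chi_{xy}+\chi_{yx}). \tag{1}
$$
It has all three symmetries. For $V=\mu=t'=0$ it is the model of [7]. For $N=2$ and $t'=0$ it is the $U$–$V$ model of [1] plus $J[\mathbf S_x\cdot\mathbf S_y+\frac14(n_x-1)(n_y-1)]$ on each bond.

An *equilibrium state* is a minimizer of
$$
\Phi(\sigma)=\langle H\rangle_\sigma-TS(\sigma)/N
$$
that is translation invariant and even, meaning that it commutes with fermion parity. For $T>0$ this is the Gibbs state. For $T=0$ it is any such mixture of ground states.

Write $c_i=\cos k_i$, and let an overbar denote the average over lattice momenta. Let $a,\Delta\ge0$ minimize
$$
f_L(a,\Delta)=\frac{2}{J}\big[(a-t)^2+\Delta^2\big]-\frac12\overline{E},\qquad E(k)=2\sqrt{a^2(c_1+c_2)^2+\Delta^2(c_1-c_2)^2}. \tag{2}
$$
Set $m=\Delta/J$. We shall see that $m$ has a positive limit as $L\to\infty$. Throughout, $c$ and $C$ denote positive constants that depend only on $t,J,U,V$, and
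$$
\epsilon=T+|\mu|+|t'|,\qquad \eta=\epsilon+\frac{\ln N}{N}+\frac1L .
$$

**Theorem.** *Let $0<J\le\pi^2t/6$ and $U\ge4|V|$. There are $\epsilon_0>0$, $N_0$ and $L_0$ such that, for $\epsilon\le\epsilon_0$, $N\ge N_0$ and $L\ge L_0$, every equilibrium state satisfies*
$$
\big|\langle Y_bY_{b'}\rangle-m^2\big|\le C\sqrt\eta,\qquad \Big\langle\Big(X_b-\frac{a-t}{J}\Big)^2\Big\rangle\le C\eta \tag{3}
$$
*for all bonds $b,b'$. In particular, $\epsilon_0,N_0,L_0$ can be chosen so that $\langle Y_bY_{b'}\rangle\ge m^2/2$ at every separation.*

The order thus survives $L\to\infty$ at fixed $N$. The square of the order parameter $(2L^2)^{-1}\sum_bY_b$ is even and translation invariant, so its expectation is at least $m^2/2$ in *every* ground state.

## 3. The Mean Field, Without an Ansatz

A state $\sigma$ has a flavor-averaged density matrix $\gamma_{xy}=\langle\chi_{xy}\rangle_\sigma$, with $0\le\gamma\le1$ and hence $|\gamma_b|\le\frac12$. The first sum in (1), with its sign, has expectation
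$$
\mathcal E(\gamma)-J\sum_b{\rm var}(b), \tag{4}
$$
where
$$
\mathcal E(\gamma)=\sum_be(\gamma_b),\qquad e(z)=-2t\,{\rm Re}\,z-J|z|^2,\qquad {\rm var}(b)=\langle X_b^2+Y_b^2\rangle_\sigma-|\gamma_b|^2\ge0 .
$$
The density interactions are nonnegative, since they equal
$$
|V|\sum_{\langle xy\rangle}(q_x\pm q_y)^2+(U-4|V|)\sum_xq_x^2, \tag{5}
$$
with $\pm$ the sign of $V$. Define
$$
z^\pm=\frac{a-t\pm i\Delta}{J},\qquad \mathcal E_*=2L^2e(z^\pm),\qquad d_x(\gamma)=\min_\pm\sum_{b\ni x}|\gamma_b-z^\pm|^2 .
$$

**Proposition 1.** *For large $L$ there are matrices $0\le\gamma^\pm\le1$ with $\gamma^\pm_b=z^\pm$ and $\gamma^\pm_{xx}=\frac12$. Every $0\le\gamma\le1$ satisfies*
$$
\mathcal E(\gamma)\ge\mathcal E_*+c\sum_xd_x(\gamma)-C/L. \tag{6}
$$

The proof uses the concavity of the trace of a square root, as Kennedy and Lieb did for on-site potentials [12].

*Step 1: the gap equations.* The limit $f_\infty$ of (2) is coercive and strictly convex in $(a^2,\Delta^2)$, so it has a unique minimizer. There $a>0$, because $\partial_af_\infty<0$ at $a=0$. Also $\Delta>0$, because at $\Delta=0$ the derivative with respect to $\Delta^2$ is $-\infty$: the integral of $(c_1-c_2)^2/|c_1+c_2|$ diverges. The minimizers of $f_L$ converge to this one.

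The function $E$ vanishes only at the nodes $(\pm\frac\pi2,\pm\frac\pi2)$. If these are lattice momenta put $G=1/L$ there, and put $G=E$ everywhere else. Define
$$
\lambda_s=\overline{(c_1+c_2)^2/G},\qquad \lambda_p=\overline{2\sin^2k_1/G},\qquad \lambda_d=\overline{(c_1-c_2)^2/G}.
$$
These converge to the corresponding integrals, since $1/G$ has only $1/|k|$ singularities and the nodes contribute $O(1/L)$. Stationarity of $f_L$ gives
$$
\lambda_d=\frac2J,\qquad \lambda_d-\lambda_s=\frac{2t}{aJ}>0. \tag{7}
$$

Let $K$ and $K_d$ be the hopping matrices with symbols $2(c_1+c_2)$ and $2(c_1-c_2)$, and let $P$ be multiplication by $(-1)^{x_1+x_2}$. Put $h^\pm=-aK\mp i\Delta PK_d$, so that $h^\pm_b=-(a\pm i\Delta)$. The two terms anticommute, and $(h^\pm)^2=E^2$. The matrices
$$
\gamma^\pm=\tfrac12(1-h^\pm G^{-1})
$$
have diagonal entries $\frac12$ and bond entries $\frac12(a\lambda_s\pm i\Delta\lambda_d)=z^\pm$.

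*Step 2: $\lambda_p<\lambda_d$.* It suffices to prove this at $L=\infty$. Substitute $k_{1,2}=\phi\pm\psi$, reduce to $0<\phi,\psi<\pi/2$, and set $\tan\phi=e^\alpha$, $\tan\psi=e^\beta$. With $\ell=\ln(a/\Delta)$ and $g(\alpha)=(1+e^{-2\alpha})^{-1/2}$ one has
$$
\sin\phi=g(\alpha),\qquad \sin\phi\cos^2\phi=g'(\alpha),\qquad \frac{4a\,d\phi\,d\psi}{E}=g(\alpha)g(\beta)g(\ell-\alpha-\beta)\,d\alpha\,d\beta .
$$
Hence $\lambda_j=4I_j(\ell)/(\pi^2a)$ for $j=s,p,d$, where
$$
I_s=g'*g'*g,\qquad I_p=g^3*g'*g,\qquad I_d=g^3*g^3*g .
$$
Since $g'$ is a probability density and $g$ increases from $0$ to $1$, the function $I_s$ is increasing and less than $1$.

Let $F=I_p+I_d=g^3*g*g$. Then $F'=I_p$ and $F''=g^3*g'*g'\le I_s$, so
$$
I_p(\ell)^2=2\int_{-\infty}^\ell F'F''\le2I_s(\ell)F(\ell).
$$
If $I_d\le I_p$, this gives $I_p\le4I_s$ and therefore $I_d-I_s\le3I_s<3$. But (7) says that $I_d-I_s=\pi^2t/2J\ge3$. So $I_d>I_p$. This is the only use of the upper bound on $J$.

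*Step 3: arbitrary $\gamma$.* Completing the square on each bond gives
$$
\mathcal E(\gamma)=\min_h\Big[{\rm tr}\,h\gamma+\frac1J\sum_b|h_b+t|^2\Big], \tag{8}
$$
where $h$ ranges over Hermitian nearest-neighbor matrices. Take the minimizer $h_b=-t-J\gamma_b$. Since ${\rm tr}\,h=0$, we have ${\rm tr}\,h\gamma\ge-\frac12{\rm tr}|h|$. Expanding a square then gives
$$
\mathcal E(\gamma)\ge\mathcal G(h)+\tfrac14{\rm tr}\,(|h|-G)G^{-1}(|h|-G), \tag{9}
$$
$$
\mathcal G(h)=\frac1J\sum_b|h_b+t|^2-\tfrac14{\rm tr}\,h^2G^{-1}-\tfrac14{\rm tr}\,G .
$$
Both $h$ and $G$ are bounded, and $h^2-G^2=|h|(|h|-G)+(|h|-G)G$. The last term of (9) is therefore at least $c\|h^2-E^2\|_2^2-C/L$, in the Hilbert–Schmidt norm.

The function $\mathcal G$ is quadratic. It is stationary at $h^+$ by Step 1, and $\mathcal G(h^+)\ge\mathcal E_*-1/L$. To find its quadratic part, collect the entries $h_{x,x+\delta}$, for $\delta=e_1,-e_1,e_2,-e_2$, into a vector $v_x$. Then
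$$
\sum_b|h_b|^2=\tfrac12\sum_x|v_x|^2,\qquad {\rm tr}\,h^2G^{-1}=\sum_xv_x^\dagger Mv_x,\qquad M_{\delta\delta'}=(G^{-1})_{\delta\delta'} .
$$
By (7), the quadratic part is $\frac14\sum_xv_x^\dagger(\lambda_d-M)v_x$. The $4\times4$ matrix $M$ has eigenvalue $\lambda_s$ on $\mathbf 1=(1,1,1,1)$, eigenvalue $\lambda_d$ on $\mathbf d=(1,1,-1,-1)$, and the double eigenvalue $\lambda_p$.

Write $v_x=-a\mathbf 1+\zeta_x\mathbf d+w_x$ with $w_x\perp\mathbf d$. The matrices $h^\pm$ correspond to $w_x=0$ and $\zeta_x=\mp i\Delta P_x$. Since $\lambda_d$ exceeds $\lambda_s$ and $\lambda_p$,
$$
\mathcal G(h)\ge\mathcal G(h^+)+c\sum_x|w_x|^2 .
$$
Finally, the entries of $h^2-E^2$ between $x-e_i$ and $x+e_i$, for $i=1,2$, are
$$
|a\mp\zeta_x|^2-a^2-\Delta^2+O(|w_x|).
$$
Their difference controls ${\rm Re}\,\zeta_x$, and their sum controls $|\zeta_x|^2-\Delta^2$. So $\min_\pm|\zeta_x\pm i\Delta|^2$ is bounded by $C$ times the sum of their squared moduli and $|w_x|^2$. Because $J^2d_x=4\min_\pm|\zeta_x\pm i\Delta|^2+|w_x|^2$, this proves (6). ∎

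## 4. Domain Walls; Long-Range Order

Proposition 1 implies that walls have low density. That is not enough, since a few long walls would destroy the order. I will bound the *mean length* of the wall through a given point.

### Reading the bonds

To *read* an observable $O=X_b$ or $Y_b$ means to measure it with the operators
$$
A_\xi=(N/2\pi)^{1/4}e^{-N(O-\xi)^2/4}.
$$
The result $\xi$ has probability density $\langle A_\xi^2\rangle_\sigma$, and the state becomes $A_\xi\sigma A_\xi/\langle A_\xi^2\rangle_\sigma$. Thus $\xi$ is an eigenvalue of $O$ plus Gaussian noise of variance $1/N$.

**Lemma 2.** *Start from any even state $\rho$, with $T\le t$ and $|\mu|,|t'|\le t$. Make $\mathcal N$ readings of distinct observables, where each choice, and the decision to stop, may depend on earlier results. Let $\sigma$ be the final state, and let ${\rm err}=\sum_{O\ \rm read}\langle(O-\xi_O)^2\rangle_\sigma$. Then*
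$$
\mathbb E\,\Phi(\sigma)\le\Phi(\rho)+C\frac{\ln N}{N}\,\mathbb E\,\mathcal N,\qquad \mathbb E\,{\rm err}\le\frac CN\,\mathbb E\,\mathcal N. \tag{10}
$$
*Also $|\mathbb E\langle Q\rangle_\sigma-\langle Q\rangle_\rho|\le C/N$ for any fixed quadratic polynomial $Q$ in the variables of two bonds.*

*Proof.* Averaged over its result, a reading replaces an operator $Q$ by the average of $e^{ipO}Qe^{-ipO}$ over a centered Gaussian $p$ of variance $N/4$. The change has norm at most $\frac N8\|[O,[O,Q]]\|$.

The commutator of two flavor averages of bilinears is $1/N$ times another, and it vanishes unless they share a site. So one reading changes $\langle H\rangle$, or a local quadratic polynomial, by at most $C/N$ on average. Only boundedly many readings affect a given local polynomial.

Just after $O$ is read, $\langle(O-\xi)^2\rangle$ has mean $1/N$. Boundedly many later readings affect it, each by at most $C(1+|\xi|)/N$ on average.

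For the entropy I use the standard argument [13]. Let $\Pi_o$ be the at most $2N+1$ spectral projections of $O$. If the current state is $\sigma_0$, put $p_o=\langle\Pi_o\rangle$ and $\sigma_o=\sigma_0^{1/2}\Pi_o\sigma_0^{1/2}/p_o$. The state after the reading has the same spectrum as $\sum_op(o|\xi)\sigma_o$. By concavity its mean entropy is at least $\sum_op_oS(\sigma_o)\ge S(\sigma_0)-\ln(2N+1)$.

All these bounds hold conditionally on the earlier results, so they can be summed over the readings made. ∎

Divide the lattice into $2\times2$ cells $B$ with lower left corners in $(2\mathbb Z)^2$, and let $b_B$ be the bottom bond of $B$. The currents $Y_{b_B}$ commute. Their readings $y_B$ therefore have a joint law $\mathbb P$ in the equilibrium state $\rho$, independent of the order of reading and invariant under translations of the cell lattice. Let $s_B={\rm sign}\,y_B$. A *link* is a pair of adjacent cells, and it is *broken* if their signs differ. The edges dual to the broken links form closed loops, the domain walls.

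If $y_B$ has been read and the final state has density matrix $\gamma$, put
$$
D_B=\sum_{x\in B}d_x(\gamma)+\min\{1,(y_B-{\rm Im}\,\gamma_{b_B})^2\}.
$$
The last terms sum to at most ${\rm err}$. I claim that
$$
|\gamma_b-z^{s_B}|^2\le CD_B\quad\text{for every bond $b$ with an end in $B$.} \tag{11}
$$
This is immediate if the minimizing sign in $d_x$ is $s_B$ at all four sites. If two adjacent sites have different minimizing signs, their common bond forces $D_B\ge2m^2$. If all four have sign $-s_B$, then $|y_B+s_Bm|\ge m$ forces $D_B\ge m^2/4$. The left side of (11) is at most $1$, so the claim follows. Adjacent cells share a bond, and hence
$$
D_B+D_{B'}\ge c\quad\text{on a broken link.} \tag{12}
$$

### Tracing a wall

Fix an integer $R\ge1$, to be chosen below. Given a set $\Gamma$ of links, let $\varrho(B)$ be the sup-norm distance in the cell lattice from $B$ to the nearest cell of a link in $\Gamma$. Starting from a link $l$, proceed as follows.

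1. Read $y$ in the two cells of $l$. If $l$ is unbroken, set $\Gamma=\emptyset$ and stop. Otherwise set $\Gamma=\{l\}$.
2. Read $y$ in all cells with $\varrho\le R$, and add to $\Gamma$ every broken link whose two cells have been read. Repeat until $\Gamma$ stops growing. It is then a union of closed loops.
3. Consider the row and the column of cells through the lower or left cell of $l$. If $\Gamma$ contains an odd number of links from either, read $y$ along both and resume step 2. This happens only if $\Gamma$ winds around the torus, so that $|\Gamma|\ge L/2$.
4. Read all remaining $X_b,Y_b$ on bonds with an end in a cell with $\varrho\le R$.

Put $n=n(l)=|\Gamma|$. It is a function of the signs $s$, it is at least the length of any wall through $l$, and its law is the same as under $\mathbb P$. The number of readings satisfies
$$
\mathcal N\le2+CR^2n. \tag{13}
$$

At the end, $\Gamma$ is a cycle that crosses the row and the column an even number of times. It is therefore the set of sign changes of a function $\tau=\pm1$ on the cells. The cells where $y$ was read in steps 1–3 form a connected set, and $s\tau$ does not change across any link within that set. So we may normalize $\tau$ to have $\tau=s$ wherever $\varrho\le R$.

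### Erasing a wall

**Lemma 3.** *One can choose $R$, depending only on $t,J,U,V$, so that whenever $n\ge1$ there is a state $\tilde\sigma$ with*
$$
\Phi(\tilde\sigma)\le\Phi(\sigma)-cn+C\,{\rm err}+CR^2(\epsilon+N^{-1/2})n+C/L. \tag{14}
$$

The idea is to shift the regions with $\tau=-1$ by one site, as in Dobrushin's version of the Peierls argument [14], and to fill in the neighborhood of the wall with the mean-field state. A sharp cut could cost more than the wall itself. I therefore join the states with a smooth partition of unity in Fock space [15].

*Step 1: the new state.* Extend $\varrho$ and $\tau$ to sites through their cells. For integers $1\le r<r'\le R$ put $\mathcal L(r,r')=\sum_{j=r}^{r'-1}1/j$. Let $\theta_x$ equal $\pi/2$ for $\varrho\le r$ and $0$ for $\varrho\ge r'$. In between, let it drop by $\pi/(2j\mathcal L)$ from level $\varrho=j$ to level $j+1$. At most $Cjn$ bonds join these two levels, so
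$$
\sum_{\langle xy\rangle}(\theta_x-\theta_y)^2\le Cn/\mathcal L. \tag{15}
$$

Let $\Omega=\{x:\varrho(x)\ge r\}$. Cells of $\Omega$ that touch, even at a corner, have the same $\tau$. Define $\hat x=x$ if $\tau=+1$ and $\hat x=x+e_1$ if $\tau=-1$. This map is injective on $\Omega$, and it carries bonds within $\Omega$ to bonds.

Take auxiliary fermions $u_{xf}$ in the quasi-free state $\omega$ in which the flavors are independent and each has density matrix $\gamma^+$. Define
$$
\tilde c_{\hat xf}=\cos\theta_x\,c_{xf}+\sin\theta_x\,u_{\hat xf}\qquad(x\in\Omega),
$$
and $\tilde c_{yf}=u_{yf}$ at all other sites. These operators obey the canonical anticommutation relations. Let $\tilde\sigma$ be the state that $\sigma\otimes\omega$ induces on them, and let $\tilde\gamma$ be its density matrix.

*Step 2: the mean-field energy.* I compare $\tilde\gamma$ with the complementary matrix
$$
\gamma'=\sin\theta\,\gamma\,\sin\theta+\sum_\pm p_\pm\gamma^\pm p_\pm,\qquad p_\pm=\mathbf 1_{\{\tau=\pm1\}}\cos\theta ,
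$$
which satisfies $0\le\gamma'\le1$.

For a bond $b=(x,y)$ within $\Omega$, write $z=\gamma_b$, $w=z^\tau$, $A=\cos\theta_x\cos\theta_y$ and $A'=\sin\theta_x\sin\theta_y$. A unit shift reverses the arrows, so
$$
\tilde\gamma_{\hat x\hat y}=Az+A'w,\qquad \gamma'_b=A'z+Aw .
$$
On every other bond $\gamma'_b=\gamma_b$. The bonds that are not images of bonds within $\Omega$ are equal in number to these, and on them $\tilde\gamma_b=z^+$. Consequently $\mathcal E(\tilde\gamma)+\mathcal E(\gamma')-\mathcal E(\gamma)-\mathcal E_*$ is the sum, over bonds within $\Omega$, of
$$
\begin{aligned}
e(Az+A'w)&+e(A'z+Aw)-e(z)-e(w)\\
&=2t\big[1-\cos(\theta_x-\theta_y)\big]{\rm Re}(z+w)\\
&\quad+\tfrac J2\sin^2(\theta_x-\theta_y)|z+w|^2+\tfrac J2\sin^2(\theta_x+\theta_y)|z-w|^2 .
\end{aligned}
$$
This vanishes unless both ends have $r\le\varrho\le r'$. There $\tau=s$, and (11) bounds $|z-w|^2$.

Put $W(j)=\sum_{\varrho(B)\le j}D_B$. Since $d_x(\gamma')=d_x(\gamma)$ where $\varrho\le r-1$, Proposition 1 gives
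$$
\mathcal E(\gamma')-\mathcal E_*\ge c\,[W(r-1)-{\rm err}]-C/L .
$$
Together with (15), this yields
$$
\mathcal E(\tilde\gamma)-\mathcal E(\gamma)\le-cW(r-1)+C[W(r')-W(r-1)]+\frac{Cn}{\mathcal L}+C\,{\rm err}+\frac CL. \tag{16}
$$

*Step 3: the other terms.* The modes with $\theta_x=0$ are merely relabeled, and at most $CR^2n$ sites have $\theta_x>0$.

The variances in (4) are unchanged on bonds with $\theta=0$ at both ends. The other variances of $\sigma$ sum to at most ${\rm err}$, by step 4 of the tracing, and those of $\tilde\sigma$ can only lower the energy. So the variances add at most $J\,{\rm err}$ to (16).

The $\mu$ and $t'$ terms change by at most $C\epsilon R^2n$. So does $TS/N$. Indeed, by subadditivity and the Araki–Lieb inequality [13], $S(\sigma)$ and $S(\tilde\sigma)$ each differ from the entropy of the relabeled modes by at most $CNR^2n$.

For the density terms, $\tilde q_{\hat x}$ equals $\cos^2\theta_x\,q_x$ plus a remainder that vanishes if $\theta_x=0$. The remainder has mean square at most $C/N$, because the flavors in $\omega$ are independent and half filled, and $\omega$ is invariant under a phase rotation of each. Likewise $\langle\tilde q_y^2\rangle\le C/N$ at the other sites.

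Put $\delta=\theta_x-\theta_y$. Taylor's formula gives $|\cos^2\theta_y-\cos^2\theta_x|\le|\delta|\sin2\theta_x+\delta^2$. For the commuting variables $|q_x|,|q_y|\le\frac12$, Cauchy–Schwarz then gives
$$
\begin{aligned}
|\cos^2\theta_x\,q_x\pm\cos^2\theta_y\,q_y|&\le\cos^2\theta_x\,|q_x\pm q_y|+|\delta|\sin\theta_x\cos\theta_x+\tfrac12\delta^2\\
&\le\sqrt{(q_x\pm q_y)^2+\delta^2}+\tfrac12\delta^2 .
\end{aligned}
$$
Thus (5) increases by at most $Cn/\mathcal L+CR^2nN^{-1/2}$.

Altogether, $\Phi(\tilde\sigma)-\Phi(\sigma)$ is bounded by the last three terms of (14) plus
$$
-c_1W(r-1)+C_1[W(r')-W(r-1)]+C_1n/\mathcal L(r,r'), \tag{17}
$$
with constants independent of $R$.

*Step 4: choosing the radii.* This is a form of the hole-filling argument [16]. By (12) and the boundedness of $D_B$,
$$
c_2n\le W(j)\le C_2(j+1)^2n .
$$
Put $\kappa=c_1/4C_1$ and $\nu_j=(\kappa c_2)^{-1}(1+\kappa)^{-j}$. Starting from $r_0=1$, let $r_j'$ be the least integer with $\mathcal L(r_j,r_j')\ge\nu_j$, and let $r_{j+1}=r'_j+1$.

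Since $\mathcal L(r,r')\ge\ln(r'/r)$, we have $r_{j+1}\le r_je^{\nu_j}+2$. The $\nu_j$ are summable, so $r_j\le C(j+1)$. We can therefore fix $j_*$ with $c_2(1+\kappa)^{j_*}>C_2r_{j_*}^2$. Set $R=r_{j_*}$.

Let $W_j=W(r_j-1)$. By the choice of $j_*$, there is a first $j<j_*$ with $W_{j+1}\le(1+\kappa)W_j$. For this $j$ we have $W_j\ge(1+\kappa)^jc_2n$. With $(r,r')=(r_j,r_j')$, each of the two positive terms in (17) is at most $c_1W_j/4$. So (17) is at most $-c_1c_2n/2$. ∎

### Proof of the theorem

From now on $R$ is fixed and is absorbed into the constants. Set $\tilde\sigma=\sigma$ if $n=0$. Since $\rho$ minimizes $\Phi$, we have $\Phi(\tilde\sigma)\ge\Phi(\rho)$ for every outcome. Average this and use (10), (13) and (14):
$$
0\le C\frac{\ln N}{N}(1+\mathbb E\,n)-\big[c-C(\epsilon+N^{-1/2}+L^{-1})\big]\mathbb E\,n .
$$
For small $\epsilon$ and large $N$ and $L$, it follows that every link $l$ has
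$$
\mathbb E\,n(l)\le C\frac{\ln N}{N}. \tag{18}
$$

Decompose the walls into simple loops. If $s_B\ne s_{B'}$, then some loop is noncontractible, or some contractible loop encloses $B$ or $B'$.

A noncontractible loop has length at least $L/2$ and crosses one of the $L$ links in a fixed row and column. By Markov's inequality, this has probability at most $2\max_l\mathbb E\,n(l)$.

A contractible loop around $B$ crosses the $j$-th link $l_j$ to the right of $B$, for some $j\ge1$, and has length at least $j$. By translation invariance, this has probability at most $\sum_j\mathbb P(n(l_j)\ge j)=\mathbb E\,n(l_1)$. Hence, at all separations,
$$
\mathbb P(s_B\ne s_{B'})\le C\frac{\ln N}{N}. \tag{19}
$$

It remains to fix the amplitude. Start again from $\rho$ and read all the $X_b,Y_b$, beginning with the $y_B$. The trial state $\omega$ gives $\Phi(\rho)\le\mathcal E_*+C\eta L^2$. By (4), (5) and (6), the final state has
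$$
\Phi(\sigma)\ge\mathcal E_*+c\sum_xd_x-J\,{\rm err}-C\eta L^2 .
$$
Lemma 2 then gives $\mathbb E\big[\sum_BD_B+{\rm err}\big]\le C\eta L^2$.

Now apply (11), the last assertion of Lemma 2, and translation invariance. For every cell $B$ and every bond $b$ with an end in $B$, they give
$$
\mathbb E(y_B-s_Bm)^2\le C\eta,\qquad \langle(Y_b-Y_{b_B})^2\rangle_\rho\le C\eta,\qquad \langle(X_b-{\rm Re}\,z^\pm)^2\rangle_\rho\le C\eta .
$$
The last of these is the second bound in (3). The first, with (19), gives
$$
\langle Y_{b_B}Y_{b_{B'}}\rangle_\rho=\mathbb E\,y_By_{B'}-\delta_{BB'}/N=m^2+O(\sqrt\eta).
$$
The second extends this to all pairs of bonds, by Cauchy–Schwarz. ∎

## 5. Dopants on Domain Walls?

The bound (18) does not deteriorate with small $\mu$. It therefore tests the suggestion in [1] that dopants nucleate walls, once we know that a small $\mu$ does dope the system.

**Corollary.** *In the setting of the theorem take $T=t'=0$, and fix a sufficiently small $\mu\ne0$. For all large $N$ and $L$, the ground state has $|\langle q_x\rangle|\ge c\mu^2$, while a given link is broken with probability at most $C\ln N/N$.*

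*Proof.* The second claim follows from (18). For the first, particle–hole symmetry lets us take $\mu>0$. Let $\Pi$ be the spectral projection of $h^+$ onto $(0,\mu/2]$. Its diagonal entries all equal some $\delta_0$, and $c\mu^2\le\delta_0\le C\mu^2$ for large $L$ because the nodes are conical.

Use the quasi-free trial state with density matrix $\gamma^++\Pi$, and insert $h^+$ in (8). This gives
$$
\langle H\rangle_\rho\le\mathcal E_*+\big[-\tfrac12\mu\delta_0+C\delta_0^2+C/N\big]L^2 .
$$
On the other hand, read all the bonds and apply Lemma 2 and (6) to the Hamiltonian with $\mu=0$. This gives
$$
\langle H\rangle_\rho\ge\mathcal E_*-\big[\mu\langle q_x\rangle+C(\ln N/N+1/L)\big]L^2 .
$$
For small $\mu$, and then large $N$ and $L$, the two bounds imply $\langle q_x\rangle\ge\delta_0/4$. ∎

The doping per flavor thus stays finite as $N$ grows, while the density of walls tends to zero. The order remains commensurate, and the walls are too few to hold more than a vanishing fraction of the dopants. The corollary also shows that the window of $\mu$ in which the system stays half filled shrinks to zero as $N\to\infty$. In this limit, d-density order does not by itself make a Mott insulator.

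The theorem has limits. It is two-dimensional, and the threshold $N_0$, which I have not estimated, depends on the couplings. It does not decide the $N=2$, $J=0$ model of [1], and the simulations [6,7] suggest that two flavors are too few. Some upper bound on $J/t$ is to be expected, since the saddle point dimerizes below $t/J\simeq0.17$ [7]. Whether dopants form walls at larger doping remains open.
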